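\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),ref=\alph*,leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
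\newcommand{\FI}{\mathrm{FI}}
\newcommand{\OB}{\mathrm{OB}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\title[Nilpotence in residue fields]{Beyond the Nerves of Steel Conjecture:\\ Nilpotence in Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80; 18F99; 13B22; 05E45}
\keywords{Tensor triangular geometry, nerves of steel, homological residue field, constructible spectrum, chessboard complex.}

\begin{document}

\begin{abstract}
Given finitely many morphisms in a rigid $\otimes$-triangulated category, one may ask which of their tensor products vanish in a given homological residue field. We answer this completely for rational categories: the vanishing products form a primary, integrally closed monomial ideal, and every such ideal occurs. The examples exist over every field. They show that the exact-nilpotence condition admits no uniform bound even on residue fields. It follows that the constructible spectrum need not be Hausdorff, which answers a question of Barthel, Hyslop and Ramzi, and that Balmer's nerves of steel conjecture is false even locally: there is a category for which it fails after every base change that detects nilpotence.
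\end{abstract}

\maketitle

\section{Introduction}

Since the work of Devinatz, Hopkins and Smith \cite{DHS}, the usual route to a classification of thick $\otimes$-ideals has been to find a family of field-like functors which detect $\otimes$-nilpotence. Balmer showed in \cite{Bal20a} that such a family always exists, namely the homological residue fields. Unlike ordinary fields, these can contain nonzero nilpotent maps. This paper determines what that nilpotence can look like. We start with the definitions.

\begin{definition}
A \emph{tt-category} is an essentially small, idempotent complete, rigid, stable symmetric monoidal $\infty$-category, and a \emph{tt-functor} is an exact symmetric monoidal functor. A tt-category is \emph{$k$-linear}, for a field $k$, if it is an algebra over the perfect complexes of $k$-vector spaces, and \emph{rational} if it is $\QQ$-linear.
\end{definition}

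\begin{definition}[{\cite{BKS,Bal20a}}]
Let $\fpmod(\cT)$ be the abelian category of finitely presented additive presheaves on the homotopy category of a tt-category $\cT$. A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\cB\subset\fpmod(\cT)$, and its \emph{residue field} is $\kappa(\cB)=\fpmod(\cT)/\cB$. An object or morphism of $\cT$ \emph{vanishes at $\cB$} if its image in $\kappa(\cB)$ is zero. The set of homological primes is denoted $\Spc^h(\cT)$.
\end{definition}

The objects vanishing at $\cB$ form a prime $\phi(\cB)$ in the Balmer spectrum $\Spc(\cT)$. The nerves of steel conjecture, which originates in \cite[Remark 5.15]{Bal20a}, predicted that the surjection $\phi\colon\Spc^h(\cT)\to\Spc(\cT)$ is always a bijection. By \cite[Theorem A.1]{Bal20b} and \cite{Hys24}, this amounts to the following condition on all local tt-categories, that is, those in which the zero ideal is prime.

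\begin{definition}[{\cite{Hys24}}]
A local tt-category satisfies the \emph{exact-nilpotence condition} if, for each fiber sequence
\begin{equation}\label{eq:fib}
y\xrightarrow{\ g\ }\unit\xrightarrow{\ f\ }x,
\end{equation}
one of $z\otimes f^{\otimes n}$ and $z\otimes g^{\otimes n}$ is zero for some $n$ and some object $z\neq0$.
\end{definition}

Hyslop showed that this condition can fail in the absence of rigidity. He also showed that the conjecture would force a universal bound on $n$ \cite[Theorem 4.3]{Hys24}. The conjecture has since been proved for rational Schur-finite categories \cite{Hys26}, and disproved in general.

\begin{theorem}[Barthel--Hyslop--Ramzi {\cite{BHR}}, Coulembier {\cite{Cou}}]\label{thm:known}
There are rational tt-categories for which $\phi$ is not injective.
\end{theorem}

What survives is a pointwise statement: at each homological prime, one of the two maps in \eqref{eq:fib} is nilpotent (Lemma~\ref{lem:field}). One can therefore still hope that the conjecture is true locally, so that every tt-category satisfies it after passing to a cover. Barthel, Hyslop and Ramzi isolate the following question \cite[\S1.2]{BHR}.

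\begin{question}\label{q}
Is there an integer $n$ such that, for every fiber sequence \eqref{eq:fib} in a rational tt-category and every homological prime $\cB$, one of $f^{\otimes n}$ and $g^{\otimes n}$ vanishes at $\cB$?
\end{question}

They phrase it in terms of Nullstellensatzian categories \cite{BSY}, which they prove to represent the homological primes of a rational tt-category. They show that it is equivalent to asking whether the resulting \emph{constructible topology} on $\Spc^h(\cT)$ is always Hausdorff, and they relate it to whether $\Spc^h$ is a sheafification of $\Spc$. Theorem~\ref{thm:known} does not decide the question, because it is proved by exhibiting a prime at which $f$ vanishes and a prime at which $g$ vanishes.

Question~\ref{q} is one case of a general problem, which we solve.

\begin{definition}
Given morphisms $f_1,\dots,f_r$ in $\cT$ and $\alpha\in\NN^r$, write
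$f^\alpha=f_1^{\otimes\alpha_1}\otimes\dots\otimes f_r^{\otimes\alpha_r}$. The \emph{vanishing ideal} of $f_1,\dots,f_r$ at $\cB$ is the set
\[
\{\alpha\in\NN^r : f^\alpha\text{ vanishes at }\cB\}.
\]
\end{definition}

This is an upward closed subset of $\NN^r$. We call such a subset $\fa$ an \emph{ideal}, and identify it with a monomial ideal in variables $t_1,\dots,t_r$. It is \emph{proper} if $0\notin\fa$. It is \emph{primary} if it is proper and, whenever $\alpha+\beta\in\fa$ and $\alpha\notin\fa$, some multiple of $\beta$ lies in $\fa$. Its \emph{integral closure} $\overline{\fa}$ is the set of lattice points in its convex hull. Equivalently, $\alpha\in\overline{\fa}$ if and only if
\begin{equation}\label{eq:closure}
n\alpha\geq\beta_1+\dots+\beta_n\qquad\text{for some }n\geq1\text{ and }\beta_1,\dots,\beta_n\in\fa;
\end{equation}
see \cite[\S1.4]{HS}. Our main theorem is the following.

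\begin{theorem}\label{thm:main}
For a subset $\fa\subseteq\NN^r$, the following are equivalent.
\begin{enumerate}
\item $\fa$ is the vanishing ideal of $r$ morphisms at a homological prime of a rational tt-category.
\item $\fa$ is a primary ideal and $\fa=\overline{\fa}$.
\end{enumerate}
Moreover, an ideal as in \textup{(b)} is a vanishing ideal in a $k$-linear tt-category for every field $k$.
\end{theorem}

Already for two morphisms, each implication has content. In one direction, if $f_1^{\otimes2}$ and $f_2^{\otimes2}$ vanish in a rational residue field, then so does $f_1\otimes f_2$. In the other direction, the ideal $(t_1t_2,t_1^a,t_2^b)$ is integrally closed, so the relation $f_1\otimes f_2=0$ puts no bound on the orders of nilpotence of $f_1$ and $f_2$.

In \S2 we construct the examples. The categories are free constructions, as in \cite{Hys24,BHR,Cou}. The main new step is a method for producing homological primes on them, in which several families of relations are imposed in alternation, at geometrically growing scales.

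In \S3 we prove that rational vanishing ideals are integrally closed, using the rational homology of chessboard complexes. As a consequence, the subobjects of the unit in a rational residue field obey the identity $(I+J)^n=I^n+J^n$ familiar from valuation rings.

In \S4 we answer Question~\ref{q} and strengthen Theorem~\ref{thm:known}. Say that a tt-functor $F$ \emph{detects nilpotence} if a morphism $u$ is $\otimes$-nilpotent whenever $F(u)$ is.

\begin{theorem}\label{thm:local}
For every field $k$ there is a $k$-linear tt-category $\cT$, with a fiber sequence \eqref{eq:fib}, having the following properties.
\begin{enumerate}
\item For every $N$ there is a homological prime $\cB$ such that neither $z\otimes f^{\otimes N}$ nor $z\otimes g^{\otimes N}$ vanishes at $\cB$, unless the object $z$ does.
\item If $\cT\to\cS$ is any tt-functor which detects nilpotence, then the comparison map $\Spc^h(\cS)\to\Spc(\cS)$ is not injective.
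\item If $k=\QQ$, the constructible topology on $\Spc^h(\cT)$ is not Hausdorff.
\end{enumerate}
\end{theorem}

\subsection{Conventions}
We have $0\in\NN$, and $\NN^r$ is ordered componentwise. Equalities of morphisms are meant in the homotopy category. A morphism $a\to b$ vanishes, in $\cT$ or at $\cB$, exactly when its mate $\unit\to a^\vee\otimes b$ does, and taking mates is compatible with tensor products. We may therefore assume that the $f_j$ have source $\unit$ whenever this is convenient.

\section{The Free Case}

\subsection{Residue fields}
We use the following facts from \cite[\S2]{BKS} and \cite[\S\S2--3]{Bal20a}. The category $\fpmod(\cT)$ and its quotients by Serre $\otimes$-ideals have right exact tensor products. The functor from $\cT$ to each of them is homological and symmetric monoidal. Objects of $\cT$ are dualizable, so tensoring with them is exact.

We say that a morphism of $\cT$ is monic, epic or nilpotent \emph{at $\cB$} if its image in $\kappa(\cB)$ is a monomorphism, an epimorphism or $\otimes$-nilpotent. The first two properties are closed under tensor products. The next lemma is a form of Balmer's argument for the nilpotence theorem in \cite{Bal20a}.

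\begin{lemma}\label{lem:field}
Let $\cB$ be a homological prime of $\cT$.
\begin{enumerate}
\item A map $f\colon\unit\to x$ is either monic at $\cB$ or nilpotent at $\cB$, and not both.
\item In a fiber sequence \eqref{eq:fib}, the map $f$ vanishes at $\cB$ if and only if $g$ is epic at $\cB$, if and only if $g^\vee\colon\unit\to y^\vee$ is monic at $\cB$.
\item If an object $z$ does not vanish at $\cB$, then the coevaluation $\unit\to z\otimes z^\vee$ is monic at $\cB$, and $z\otimes u$ vanishes at $\cB$ only if the morphism $u$ does.
\item Let $\Sigma$ be a set of maps out of $\unit$ in a nonzero tt-category. If no finite tensor product of members of $\Sigma$, with repetitions allowed, is zero, then there is a homological prime at which every member of $\Sigma$ is monic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cI$ be a Serre $\otimes$-ideal, and let $\Sigma$ be a set of maps out of $\unit$ which contains $\id_\unit$ and is closed under $\otimes$. Let $\cI_\Sigma$ consist of those $X\in\fpmod(\cT)$ for which $X\otimes u$ vanishes in $\fpmod(\cT)/\cI$ for some $u\in\Sigma$. Since tensoring with objects of $\cT$ is exact, $\cI_\Sigma$ is closed under subobjects and quotients. If $u'$ kills a subobject of $X$ and $u''$ kills the quotient, then $u'\otimes u''$ kills $X$. So $\cI_\Sigma$ is a Serre $\otimes$-ideal. It contains $\cI$ and the kernel of each $u\in\Sigma$.

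For (a), take $\cI=\cB$ and let $\Sigma$ be the set of powers of $f$. By maximality, either $\ker f\in\cB$ or $\unit\in\cI_\Sigma$. The two cases are exclusive because $\unit\neq0$ in $\kappa(\cB)$. For (d), close $\Sigma$ under $\otimes$ and take $\cI=0$. Then $\unit\notin\cI_\Sigma$, so Zorn's lemma gives a homological prime containing $\cI_\Sigma$.

Part (b) follows from exactness, applied to \eqref{eq:fib} and to its dual. For (c), the coevaluation becomes split monic after tensoring with $z$. So it is not nilpotent at $\cB$, and (a) shows that it is monic there. If $z\otimes u$ vanishes at $\cB$ for $u\colon a\to b$, then so does the composite of $u$ with $b\to b\otimes z\otimes z^\vee$. The latter map is monic at $\cB$.
\end{proof}

Part (d) makes maps monic, whereas we want to make maps nonzero without making them monic. The Adams tower converts one problem into the other.

\begin{definition}
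For a fiber sequence \eqref{eq:fib} and $M\geq1$, let $f^{[M]}$ be the canonical map $\unit\to\cofib(g^{\otimes M}\colon y^{\otimes M}\to\unit)$.
\end{definition}

\begin{lemma}\label{lem:adams}
A map $f\colon\unit\to x$ does not vanish at $\cB$ if and only if $f^{[M]}$ is monic at $\cB$ for some $M\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:field}(a) and (b), the map $f$ does not vanish at $\cB$ if and only if $g^\vee$ is nilpotent at $\cB$. This says that some $g^{\otimes M}$ vanishes at $\cB$, which by exactness says that $f^{[M]}$ is monic at $\cB$.
\end{proof}

\subsection{Universal constructions}
Fix a field $k$. Let $\FI_r$ be the category of finite sets colored by $\{1,\dots,r\}$, with color-preserving injections. It is symmetric monoidal under disjoint union. The \emph{type} $\tau(S)\in\NN^r$ of a colored set records the number of elements of each color, and $\#S$ denotes the cardinality. By \cite[\S2.1]{Hys24}, applied once for each color,
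\[
\cF_r=\Fun(\FI_r^{op},D(k))^\omega
\]
with Day convolution is the free $k$-linear stable symmetric monoidal $\infty$-category on $r$ pointed objects $f_j\colon\unit\to x_j$. It is not rigid.

We compute in the abelian category $\cP$ of presheaves of $k$-vector spaces on $\FI_r$. Let $x^S$ be the projective object represented by $S$. We also write it as $x^\alpha$ when $\tau(S)=\alpha$. Day convolution is given by
\begin{equation}\label{eq:day}
(P\otimes P')(S)=\bigoplus_{S=S_1\sqcup S_2}P(S_1)\otimes_kP'(S_2),
\end{equation}
so it is exact. The unit $\unit=x^\emptyset$ is $k$ on the empty set and zero elsewhere. Complexes in $\cP$ will always be bounded and indexed cohomologically.

\begin{definition}
A presheaf $P\in\cP$ has \emph{weight at most $w\in\NN^r$} if $P(S)=0$ unless $\tau(S)\leq w$. It is \emph{admissible} if it has weight at most $w$ for some $w$, and $P(S)$ is a projective $k[\Aut S]$-module for every $S$. A complex has \emph{size at most $W$} if all its terms vanish on all sets with $\#S>W$.
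\end{definition}

By \eqref{eq:day}, bounds on weights and sizes add under $\otimes$, and admissible presheaves are closed under $\otimes$. They are also closed under extensions. The presheaf $x^\alpha$ is admissible of weight at most $\alpha$, since $\Aut S$ acts freely on the injections out of $S$. The map $f^\alpha\colon\unit\to x^\alpha$ is injective, and its cokernel $Q_\alpha$ is also admissible of weight at most $\alpha$.

The fiber of $f^\alpha$ is the complex $(\unit\to x^\alpha)$ in degrees $0$ and $1$. It is quasi-isomorphic to $Q_\alpha$ placed in degree $1$. Its $M$th tensor power has the form
\[
\unit\longrightarrow C^0\longrightarrow C^1\longrightarrow\dots\longrightarrow C^{M-1}.
\]
Let $C=C_{\alpha,M}$ be the complex $C^0\to\dots\to C^{M-1}$, with $C^d$ in degree $d$. Then:
\begin{enumerate}[label=(C\arabic*)]
\item the injection $\unit\to C$ represents $(f^\alpha)^{[M]}$;
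\item the degree $d$ term of $C^{\otimes l}$ is a finite sum of copies of $x^{(l+d)\alpha}$, and it is zero unless $0\leq d\leq(M-1)l$;
\item there is a quasi-isomorphism from $C/\unit$ to $Q_\alpha^{\otimes M}$ placed in degree $M-1$.
\end{enumerate}

We now impose relations and adjoin duals. Let $\fa\subset\NN^r$ be a proper ideal and let $G$ be its finite set of minimal elements.

\begin{definition}
A \emph{packing} in a colored set $S$ is a set of pairwise disjoint subsets of $S$, each having its type in $G$. Let $R(S)$ be the homologically indexed chain complex over $k$ whose degree $E$ part $R_E(S)$ has one basis element $e_1\wedge\dots\wedge e_E$, up to the sign of the ordering, for each packing with $E$ members. The differential is
\[
\partial(e_1\wedge\dots\wedge e_E)=\sum_i(-1)^{i-1}e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_E.
\]
\end{definition}

The empty packing spans $R_0(S)$, and $R(\emptyset)=k$. The complex $R(S)$ is covariant in $S\in\FI_r$. Union of packings gives associative, graded commutative products $R(S)\otimes R(S')\to R(S\sqcup S')$. For $P\in\cP$ put
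\[
R(P)=P\otimes_{\FI_r}R,
\]
so that $R(x^S)=R(S)$. Extend this to complexes by totalizing. If $P$ sits in cohomological degree $d$, then $R_E(P)$ contributes to homological degree $E-d$.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}
\item The functor $R$ preserves short exact sequences and quasi-isomorphisms of bounded complexes of admissible presheaves.
\item Let $v\in\RR_{\geq0}^r$ satisfy $v\cdot\beta\geq1$ for all $\beta\in G$. If $R_E(P)\neq0$, then there is a set $S$ with $P(S)\neq0$ and $E\leq v\cdot\tau(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_E^\circ(S)\subseteq R_E(S)$ be spanned by the packings whose union is all of $S$. Sorting packings by their unions gives $R_E(S)=\bigoplus_{S'\subseteq S}R_E^\circ(S')$. Hence
\[
R_E(P)=\bigoplus_{S}P(S)\otimes_{k[\Aut S]}R_E^\circ(S),
\]
where $S$ runs over isomorphism classes. Part (b) follows, since a packing with $E$ members in $S$ has $E\leq v\cdot\tau(S)$.

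A bounded exact sequence of admissible presheaves becomes, on each $S$, a split exact sequence of $k[\Aut S]$-modules. So each functor $R_E$ preserves its exactness. Only finitely many $E$ contribute, so filtering by $E$ gives (a).
\end{proof}

\begin{proposition}\label{prop:category}
There is a $k$-linear tt-category $\cT_\fa$ with maps $f_j\colon\unit\to x_j$ having the following property. If $D$ is a bounded complex of finite sums of the presheaves $x^S$, and $D$ also denotes its image in $\cT_\fa$, then
\[
\pi_0\Hom_{\cT_\fa}(\unit,D)\cong H_0R(D),
\]
naturally in $D$. In particular, $\cT_\fa\neq0$, and $f^\beta=0$ for all $\beta\in\fa$.
\end{proposition}

\begin{proof}
Let $\OB$ be the $k$-linear oriented Brauer category on $r$ colors, with closed loops evaluated to zero. This is the tensor product of $r$ copies of the diagram category of \cite[\S10]{Del}. We use two of its properties. First, it is a $k$-linear symmetric monoidal category generated by dualizable objects $b_1,\dots,b_r$ and their duals. Second, writing $b^S$ for the tensor product of the $b_j$ indexed by a colored set $S$, the space $\Hom(b^S,b^{S'})$ has as a basis the color-preserving bijections $S\to S'$.

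Left Kan extension along $S\mapsto b^S$ is therefore a fully faithful functor from presheaves of vector spaces on the groupoid of colored sets to $k$-linear presheaves on $\OB$. It is symmetric monoidal for Day convolution. The products above make $R$ a commutative algebra in chain complexes of presheaves on this groupoid. Extending degreewise, we obtain a commutative differential graded algebra $A$ in presheaves on $\OB$, with $A(b^S)=R(S)$.

Let $\cD$ be the dg category of free $A$-modules $A\otimes b$, for $b\in\OB$. Its mapping complexes are $\Hom(A\otimes b,A\otimes b')=A(b\otimes b'^\vee)$. It is symmetric monoidal, and all of its objects are dualizable. So the $\infty$-category $\cT_\fa$ of perfect $\cD$-modules is a $k$-linear tt-category.

Put $x_j=A\otimes b_j^\vee$, and let $f_j\in A(b_j)$ be the empty packing in a single point of color $j$. These give a strict symmetric monoidal functor $S\mapsto x^S$ from $\FI_r$ to $\cD$. We have $\Hom_\cD(\unit,x^S)=R(S)$. This identification is natural in $S\in\FI_r$, because inserting $f_j$ multiplies by the empty packing in a point. A complex $D$ as in the statement thus gives a twisted complex over $\cD$, and the complex of maps from $\unit$ to it is $R(D)$.

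Finally, $\id_\unit$ is nonzero in $H_0R(\emptyset)=k$. If $\tau(S)=\beta\in G$, then $f^\beta$ is the empty packing in $S$, which is the boundary of the packing $\{S\}$.
\end{proof}

\begin{remark}
For $\fa=(t_1t_2)$, this is a derived relative of Coulembier's category \cite{Cou}, in which $f_1\otimes f_2=0$ is imposed strictly in an additive diagram category. Here the relation holds up to an adjoined homotopy. This is what makes Lemma~\ref{lem:R}(a) true.
\end{remark}

\subsection{The Counterexamples}
The main theorem of this section says that finitely many monomials outside $\overline{\fa}$ can always be kept nonzero in one and the same residue field.

\begin{theorem}\label{thm:realize}
Let $\fa\subset\NN^r$ be a proper ideal, and let $\alpha_1,\dots,\alpha_s\in\NN^r\smallsetminus\overline{\fa}$. Then $\cT_\fa$ has a homological prime at which none of $f^{\alpha_1},\dots,f^{\alpha_s}$ vanishes.
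\end{theorem}

The map $f^0=\id_\unit$ never vanishes, so we may assume that $s\geq1$ and that each $\alpha_i$ is nonzero. We first fix some constants. Separating $\alpha_i$ from the convex hull of $\fa$ gives $v_i\in\RR_{\geq0}^r$ with
\[
v_i\cdot\beta\geq1\quad\text{for all }\beta\in G,\qquad v_i\cdot\alpha_i<1.
\]
Since each $\beta$ has entries in $\NN$, these inequalities persist if we replace every entry of $v_i$ exceeding $1$ by $1$. We do so, and then $v_i\cdot\tau(S)\leq\#S$ for all $S$. Choose $0<\varepsilon\leq1$ with $v_i\cdot\alpha_i\leq1-\varepsilon$ for all $i$. Let $L$ be the largest sum of entries of any $\alpha_i$. Choose integers $\rho$ and $M$ with
\begin{equation}\label{eq:constants}
\rho\geq 3Ls/\varepsilon,\qquad\varepsilon M-1\geq\rho^s,
\end{equation}
and put $C_i=C_{\alpha_i,M}$.

\begin{definition}
A \emph{pointed complex} is a bounded complex $D$ of admissible presheaves in degrees $\geq0$, with a chain map $\unit\to D$. It is \emph{essential} if the induced map $k=R(\unit)\to H_0R(D)$ is nonzero.
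\end{definition}

Tensor products of pointed complexes are pointed. If there is a pointed map $D\to D'$ and $D'$ is essential, then $D$ is essential. Our goal is to show that all tensor products of the $C_i$ are essential.

The only estimate we need is a consequence of Lemma~\ref{lem:R}(b), applied with $v=v_i$, and of \eqref{eq:day}. Let $P$ have weight at most $m\alpha_i$ and be placed in degree $d$. Let $D$ be a pointed complex of size at most $W$. Then
\begin{equation}\label{eq:estimate}
R(P\otimes D)\text{ is zero in homological degrees greater than }(1-\varepsilon)m+W-d.
\end{equation}

We replace the tensor powers of $C_i$ by the stages of its James construction \cite{James}. Take the quotient of the tensor algebra on $C_i$ which identifies the base point $\unit\to C_i$ with the unit, and let $J^i_l$ be the image of $C_i^{\otimes l}$ in it. By \eqref{eq:day}, tensor products depend only on the underlying presheaves on the groupoid of colored sets, where the injection $\unit\to C_i^0$ splits. So the usual description of the James filtration applies:
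\[
\unit=J^i_0\subseteq J^i_1\subseteq\cdots,\qquad J^i_l/J^i_{l-1}\cong(C_i/\unit)^{\otimes l}.
\]
Thus $J^i_l$ is a pointed complex, and it receives a surjective pointed map from $C_i^{\otimes l}$. By (C2), its degree $d$ term has weight at most $(l+d)\alpha_i$.

The first lemma says that once $l$ is large compared with the size of the other factor, it can be increased at no cost.

\begin{lemma}\label{lem:extend}
Let $D$ be a pointed complex of size at most $W$, and suppose $(\varepsilon M-1)(l+1)\geq W$. If $J^i_l\otimes D$ is essential, then $J^i_{l'}\otimes D$ is essential for every $l'\geq0$.
\end{lemma}

\begin{proof}
For $l'\leq l$, use the inclusion $J^i_{l'}\subseteq J^i_l$. Now let $j>l$. By (C3), the quotient $J^i_j/J^i_{j-1}$ is quasi-isomorphic to $Q_{\alpha_i}^{\otimes Mj}$ placed in degree $(M-1)j$. This presheaf has weight at most $Mj\alpha_i$. By Lemma~\ref{lem:R}(a) and \eqref{eq:estimate}, the homology of $R((J^i_j/J^i_{j-1})\otimes D)$ lies in degrees at most
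\[
(1-\varepsilon)Mj+W-(M-1)j=W-(\varepsilon M-1)j\leq0.
\]
In particular its $H_1$ is zero, so $H_0R(J^i_{j-1}\otimes D)\to H_0R(J^i_j\otimes D)$ is injective. The claim follows by induction on $j$.
\end{proof}

The size of $J^i_l$ is of order $Ml$, which is too large for the roles of the factors to be exchanged. The second lemma cuts it down to a size that does not involve $M$. Let $\overline{J}{}^i_l$ be the quotient of $J^i_l$ by the subcomplex of terms of degree greater than $2l/\varepsilon$. This is a pointed complex, and
\begin{equation}\label{eq:size}
\overline{J}{}^i_l\text{ has size at most }L(l+2l/\varepsilon)\leq\rho l/s.
\end{equation}

\begin{lemma}\label{lem:truncate}
Let $D$ be a pointed complex of size at most $l$. If $J^i_l\otimes D$ is essential, then so is $\overline{J}{}^i_l\otimes D$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $J^i_l\to\overline{J}{}^i_l$. Its terms lie in degrees $d>2l/\varepsilon$. By \eqref{eq:estimate}, the term of degree $d$ contributes to $R(K\otimes D)$ only in homological degrees at most
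\[
(1-\varepsilon)(l+d)+l-d\leq2l-\varepsilon d<0.
\]
So $H_0R(K\otimes D)=0$, and $H_0R(J^i_l\otimes D)\to H_0R(\overline{J}{}^i_l\otimes D)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
For $n\geq1$, let $i(n)\in\{1,\dots,s\}$ be congruent to $n$ modulo $s$, and put
\[
D_n=\overline{J}{}^{i(n)}_{\rho^n}.
\]
For $n\leq0$ put $D_n=\unit$. We claim that
\begin{equation}\label{eq:window}
D_{n-s+1}\otimes\dots\otimes D_{n-1}\otimes D_n\quad\text{is essential for every }n\geq0.
\end{equation}
This is clear for $n=0$. Let $n\geq1$, and set $i=i(n)$ and $D=D_{n-s+1}\otimes\dots\otimes D_{n-1}$. By \eqref{eq:size}, each of the $s-1$ factors of $D$ has size at most $\rho^n/s$. So $D$ has size at most $\rho^n$.

By induction, $D_{n-s}\otimes D$ is essential. Put $l=\rho^{n-s}$ if $n>s$, and $l=0$ otherwise. In both cases there is a pointed map $J^i_l\to D_{n-s}$, so $J^i_l\otimes D$ is essential. In both cases \eqref{eq:constants} gives
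\[
(\varepsilon M-1)(l+1)\geq\rho^s(l+1)\geq\rho^n.
\]
By Lemma~\ref{lem:extend}, the complex $J^i_{\rho^n}\otimes D$ is essential. By Lemma~\ref{lem:truncate}, so is $D_n\otimes D$. This proves \eqref{eq:window}.

Now fix $m_1,\dots,m_s\geq0$, and choose $n\geq1$ with $\rho^n\geq\max_i m_i$. There is a pointed map
\[
C_1^{\otimes m_1}\otimes\dots\otimes C_s^{\otimes m_s}\longrightarrow D_n\otimes\dots\otimes D_{n+s-1},
\]
so its source is essential. By (C1) and Proposition~\ref{prop:category}, no finite tensor product of the maps $(f^{\alpha_i})^{[M]}$ is zero in $\cT_\fa$. By Lemma~\ref{lem:field}(d), there is a homological prime at which all of these maps are monic. By Lemma~\ref{lem:adams}, no $f^{\alpha_i}$ vanishes at this prime.
\end{proof}

\begin{remark}
When $s=1$, Lemma~\ref{lem:extend} alone proves the theorem. The alternation is needed because the $\alpha_i$ need not lie on the far side of a common hyperplane from $\fa$. For instance, if $\fa=(t_1t_2)$ and $N\geq2$, then no $v$ satisfies $v\cdot(1,1)\geq1$ together with $v\cdot(N,0)<1$ and $v\cdot(0,N)<1$.
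\end{remark}

\section{Some Positive Results}

We now show that, rationally, the hypothesis $\alpha_i\notin\overline{\fa}$ in Theorem~\ref{thm:realize} is necessary. Throughout this section $k=\QQ$, except in the proof of Theorem~\ref{thm:main} at the end.

For finite sets of cardinalities $a$ and $b$, a \emph{rook placement} is a subset of their product in which no two elements share a coordinate. Let $K(a,b)$ be the augmented rational chain complex of the simplicial complex of rook placements, indexed so that placements of $E$ rooks lie in degree $E$. The following vanishing theorem is due to Friedman and Hanlon \cite{FH}, who computed the spectrum of the Laplacian. We include a short proof of the part we need.

\begin{lemma}[{\cite{FH}}]\label{lem:chess}
If $H_EK(a,b)\neq0$, then $(a-E)(b-E)\leq E$. In particular, if also $a\leq b$, then $E\geq a-\sqrt a$.
\end{lemma}

\begin{proof}
Extend scalars to $\RR$. View chains of degree $E$ as alternating functions $\varphi$ on ordered placements $(e_1,\dots,e_E)$, with the inner product for which the unordered placements are orthonormal. Let $\Delta=\partial\partial^*+\partial^*\partial$. In $\Delta\varphi$, the terms which replace $e_i$ by a rook compatible with all of $e_1,\dots,e_E$ cancel, and we are left with
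\[
(\Delta\varphi)(e_1,\dots,e_E)=(a-E)(b-E)\,\varphi(e_1,\dots,e_E)+\sum_i\sum_e\varphi(e_1,\dots,e,\dots,e_E).
\]
Here $e$ occupies the $i$th slot. It runs over the rooks which share at least one coordinate with $e_i$ and none with the other $e_j$.

Let $P_i$ be the operator which sums over all allowed choices of the first coordinate of $e_i$, including the given one, and define $P_i'$ in the same way using the second coordinate. The term $e=e_i$ occurs in both, so
\[
\Delta=(a-E)(b-E)-E+\sum_i(P_i+P_i').
\]
On the space of all functions on ordered placements, $P_i$ and $P_i'$ are direct sums of all-ones matrices, and hence positive semidefinite. So $\Delta$ is positive definite when $(a-E)(b-E)>E$, and then $H_E=0$. If $H_E\neq0$ and $a\leq b$, then $E\leq a$ and $(a-E)^2\leq E\leq a$.
\end{proof}

In $\cF_r$, put $y_j=\fib(f_j)$, and let $y^S$ be the tensor product of the $y_j$ indexed by a colored set $S$.

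\begin{lemma}\label{lem:hom}
Suppose that $\tau(S)\leq\tau(T)=(b_1,\dots,b_r)$. If $\pi_E\Hom_{\cF_r}(y^S,x^T)\neq0$, then $E\geq\#S-\sum_j\sqrt{b_j}$.
\end{lemma}

\begin{proof}
The object $y^S$ is a complex of projectives whose degree $E$ term is the sum of the $x^{S'}$ over the subsets $S'\subseteq S$ with $E$ elements. A basis of $\Hom(x^{S'},x^T)$ is given by the color-preserving injections $S'\to T$, and the differential restricts an injection to smaller subsets. So the mapping complex is $\bigotimes_jK(a_j,b_j)$, where $\tau(S)=(a_1,\dots,a_r)$. Now apply Lemma~\ref{lem:chess} and the K\"unneth formula.
\end{proof}

\begin{theorem}\label{thm:convex}
The vanishing ideal of finitely many morphisms at a homological prime of a rational tt-category is integrally closed.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_r$ be maps out of the unit of a rational tt-category $\cT$. As in \eqref{eq:closure}, suppose that $f^{\beta_1},\dots,f^{\beta_n}$ vanish at $\cB$ and that $n\alpha\geq\beta_1+\dots+\beta_n$. We must show that $f^\alpha$ vanishes at $\cB$. By Lemma~\ref{lem:adams}, it is enough to show that $(f^\alpha)^{[M]}$ is nilpotent at $\cB$ for each $M\geq1$.

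The $f_j$ are classified by an exact symmetric monoidal functor $\cF_r\to\cT$. In $\cF_r$, consider
\[
w=\fib(f^{\beta_1})\otimes\dots\otimes\fib(f^{\beta_n})\longrightarrow\unit.
\]
This map and its tensor powers become epic at $\cB$. So it suffices to find $l$ and $m$ such that the composite
\begin{equation}\label{eq:composite}
w^{\otimes m}\longrightarrow\unit\longrightarrow C_{\alpha,M}^{\otimes l}
\end{equation}
is zero in $\cF_r$. Put $c=\sum_j\sqrt{\alpha_j}$, where the $\alpha_j$ are the entries of $\alpha$, and choose $l$ so large that
\begin{equation}\label{eq:l}
l>n+c\sqrt{Ml}.
\end{equation}

Since $x_j$ is the cofiber of $y_j\to\unit$, the object $x^\beta$ has a finite filtration starting with $f^\beta\colon\unit\to x^\beta$, whose other graded pieces are sums of objects $\Sigma^{\#S}y^S$ with $S\neq\emptyset$ and $\tau(S)\leq\beta$. So $\fib(f^\beta)$ is a finite extension of the corresponding objects $\Sigma^{\#S-1}y^S$. It follows that $w^{\otimes m}$ is a finite extension of objects
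\[
\Sigma^{\#S-nm}y^S,\qquad\tau(S)\leq m(\beta_1+\dots+\beta_n)\leq nm\alpha.
\]

For $0\leq d\leq(M-1)l$, put $m(d)=\lfloor(l+d)/n\rfloor$. We claim that
\begin{equation}\label{eq:obstruction}
\pi_d\Hom(w^{\otimes m(d)},x^{(l+d)\alpha})=0.
\end{equation}
Otherwise, $\pi_E\Hom(y^S,x^{(l+d)\alpha})\neq0$ for some $S$ as above, with $E=d+\#S-nm(d)$. We have $\tau(S)\leq nm(d)\alpha\leq(l+d)\alpha$, so Lemma~\ref{lem:hom} gives
\[
d\geq nm(d)-c\sqrt{l+d}>l+d-n-c\sqrt{Ml}.
\]
This contradicts \eqref{eq:l}.

Let $D=C_{\alpha,M}^{\otimes l}$, and let $D^{\geq d}$ be its subcomplex of terms of degree at least $d$. We show by induction on $d$ that the composite $w^{\otimes m(d)}\to\unit\to D$ lifts to $D^{\geq d+1}$. It lifts to $D^{\geq d}$. This is trivial for $d=0$. For $d>0$ it follows from the inductive hypothesis, because $w^{\otimes m(d)}\to\unit$ factors through $w^{\otimes m(d-1)}\to\unit$. The obstruction to lifting further lies in $\pi_d\Hom(w^{\otimes m(d)},D^d)$, which is zero by (C2) and \eqref{eq:obstruction}.

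For $d=(M-1)l$ we have $D^{\geq d+1}=0$. So \eqref{eq:composite} is zero for $m=m(d)$.
\end{proof}

By using one more morphism, we get a statement about all ideals of a residue field. An \emph{ideal} of $\kappa(\cB)$ is a subobject of the unit, and the product $IJ$ is the image of $I\otimes J\to\unit$.

\begin{corollary}\label{cor:dream}
Let $I_1,\dots,I_r$ be ideals of a residue field of a rational tt-category. If $\alpha$ lies in the integral closure of the ideal of $\NN^r$ generated by $\gamma_1,\dots,\gamma_m$, then
\[
I^\alpha\subseteq I^{\gamma_1}+\dots+I^{\gamma_m}.
\]
In particular, $(I+J)^n=I^n+J^n$ for all ideals $I,J$ and all $n\geq1$.
\end{corollary}

\begin{proof}
Each $I_j$ lifts to a subobject of $\unit$ in $\fpmod(\cT)$, and so is the image of a map $g_j\colon y_j\to\unit$ in $\cT$. Then $I^\gamma$ is the image of $g^\gamma$. Let $f\colon\unit\to x$ be the cofiber of the map $\bigoplus_iy^{\gamma_i}\to\unit$ with components $g^{\gamma_i}$. Its kernel in the residue field is $\sum_iI^{\gamma_i}$. So $f\otimes g^\gamma=f\circ g^\gamma$ vanishes there if and only if $I^\gamma\subseteq\sum_iI^{\gamma_i}$. The vanishing ideal of $f,g_1,\dots,g_r$ thus contains each $(1,\gamma_i)$. By Theorem~\ref{thm:convex}, it contains $(1,\alpha)$.
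\end{proof}

Unlike in a valuation ring, the ideals need not be totally ordered. Indeed, Theorem~\ref{thm:realize} gives a residue field with ideals satisfying $IJ=0$, $I^2\neq0$ and $J^2\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vanishing ideal is proper because $\unit\neq0$ in $\kappa(\cB)$. Suppose that $f^{\alpha+\beta}$ vanishes at $\cB$ and that $f^\beta$ is not nilpotent at $\cB$. Then $f^\beta$ is monic at $\cB$ by Lemma~\ref{lem:field}(a), so $f^\alpha$ vanishes at $\cB$. Hence vanishing ideals are primary. Together with Theorem~\ref{thm:convex}, this shows that (a) implies (b).

Conversely, let $\fa$ be primary and integrally closed, and let $k$ be any field. Reorder the variables so that $t_1,\dots,t_q$ are those having a power in $\fa$. Since $\fa$ is primary, $\fa=\fa'\times\NN^{r-q}$ for a proper integrally closed ideal $\fa'\subset\NN^q$ with finite complement. Apply Theorem~\ref{thm:realize} to $\fa'$ and to all elements of this complement. This gives a homological prime of $\cT_{\fa'}$ at which $f_1,\dots,f_q$ have vanishing ideal exactly $\fa'$. Take $f_j=\id_\unit$ for $j>q$.
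\end{proof}

\begin{remark}
Rationality enters only through Lemma~\ref{lem:chess}, since the integral homology of chessboard complexes has torsion in lower degrees. We do not know whether Theorem~\ref{thm:convex} holds in positive characteristic.
\end{remark}

\section{Strengthening Theorem \ref{thm:known}}

To deduce Theorem~\ref{thm:local}, we pass to a limit along an ultrafilter. This is the counterpart, for homological primes, of the ultraproduct argument in \cite[\S4]{Hys24}. For a morphism $u$ in $\cT$, write
\[
U(u)=\{\cB\in\Spc^h(\cT): u\text{ does not vanish at }\cB\}.
\]

\begin{proposition}\label{prop:limit}
Let $f_1$ and $f_2$ be maps out of the unit of a tt-category, with $f_1\otimes f_2=0$. Suppose that $U(f_1^{\otimes N})\cap U(f_2^{\otimes N})\neq\emptyset$ for every $N$. Then there are distinct homological primes $\cB'$ and $\cB''$ with $\phi(\cB')=\phi(\cB'')$. They have no disjoint neighborhoods in the topology generated by the sets $U(u)$.
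\end{proposition}

\begin{proof}
Choose $\cB_N\in U(f_1^{\otimes N})\cap U(f_2^{\otimes N})$ and a non-principal ultrafilter $\cU$ on $\NN$. The words ``almost all'' will refer to $\cU$. Let $\Sigma$ be the set of maps out of $\unit$ which are monic at almost all $\cB_N$. It is closed under $\otimes$.

For $u\in\Sigma$ and $n\geq0$, the map $u\otimes f_1^{\otimes n}$ is nonzero at almost all $\cB_N$. By Lemma~\ref{lem:field}(d), there is a homological prime $\cB'$ at which $f_1$ and all members of $\Sigma$ are monic. Choose $\cB''$ in the same way, using $f_2$. These primes are distinct, because $f_1\otimes f_2=0$ is nowhere monic.

Let $\cB$ be either of them. Suppose that a map $u$ out of $\unit$ vanishes at almost all $\cB_N$. By Lemma~\ref{lem:field}(b), the dual of $\fib(u)\to\unit$ lies in $\Sigma$, and hence $u$ vanishes at $\cB$. Passing to mates, the same holds for any morphism $u$. So each set $U(u)$ containing $\cB$ contains almost all $\cB_N$, and the same is true of finite intersections of such sets. This proves the last claim.

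Taking $u=\id_z$ shows that an object $z$ which vanishes at almost all $\cB_N$ vanishes at $\cB$. Otherwise $z$ is nonzero at almost all $\cB_N$. Its coevaluation then lies in $\Sigma$ by Lemma~\ref{lem:field}(c), so $z$ does not vanish at $\cB$. Thus $\cB'$ and $\cB''$ have the same vanishing objects.
\end{proof}

A tt-functor $F\colon\cT\to\cS$ induces a map $F^*\colon\Spc^h(\cS)\to\Spc^h(\cT)$, such that $u$ vanishes at $F^*\cB$ if and only if $F(u)$ vanishes at $\cB$ \cite[\S5]{Bal20b}. For rational $\cT$, the closed sets of the constructible topology of \cite{BSY,BHR} are the images of the maps $F^*$.

\begin{lemma}\label{lem:closed}
The image of $F^*$ is closed in the topology generated by the sets $U(u)$.
\end{lemma}

\begin{proof}
Let $\cB\in\Spc^h(\cT)$, and let $\Sigma$ be the set of maps out of $\unit$ which are monic at $\cB$. If $F(u)=0$ for some $u\in\Sigma$, then $U(u)$ is a neighborhood of $\cB$ disjoint from the image.

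Otherwise, Lemma~\ref{lem:field}(d) gives $\cB'\in\Spc^h(\cS)$ at which $F(u)$ is monic for all $u\in\Sigma$. By Lemma~\ref{lem:field}(b), every morphism vanishing at $\cB$ then vanishes at $F^*\cB'$. Every object of $\fpmod(\cT)$ is the image of a morphism of $\cT$, so $\cB\subseteq F^*\cB'$. By maximality, $\cB=F^*\cB'$ lies in the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $r=2$ and $\fa=(t_1t_2)$, and let $\cT=\cT_\fa$. Let \eqref{eq:fib} be the fiber sequence with $f=f_1$. The points $(N,0)$ and $(0,N)$ lie outside $\overline{\fa}=\fa$. So Theorem~\ref{thm:realize} gives, for each $N$, a homological prime
\[
\cB_N\in U(f_1^{\otimes N})\cap U(f_2^{\otimes N}).
\]

For (a), the relation $f_1\otimes f_2=0$ says that $f_1\circ f_2^\vee=0$. So $f_2^\vee$ factors through $g$, and $g^{\otimes N}$ does not vanish at $\cB_N$. Lemma~\ref{lem:field}(c) now gives the claim about objects $z$.

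For (b), let $F\colon\cT\to\cS$ detect nilpotence, and fix $N$. By Lemma~\ref{lem:adams}, there are $M_1$ and $M_2$ such that the maps $u_i=(f_i^{\otimes N})^{[M_i]}$ are monic at $\cB_N$. Then $u_1\otimes u_2$ is not nilpotent, so neither is $F(u_1)\otimes F(u_2)$. By Lemma~\ref{lem:field}(d), there is a homological prime of $\cS$ at which $F(u_1)$ and $F(u_2)$ are both monic. By Lemma~\ref{lem:adams} again, neither $F(f_1)^{\otimes N}$ nor $F(f_2)^{\otimes N}$ vanishes there. Proposition~\ref{prop:limit}, applied to $\cS$, shows that its comparison map is not injective.

For (c), Proposition~\ref{prop:limit} shows that the topology on $\Spc^h(\cT)$ generated by the sets $U(u)$ is not Hausdorff. By Lemma~\ref{lem:closed}, every constructibly open set is open in this topology. So the constructible topology is not Hausdorff either.
\end{proof}

\begin{remark}
The free rigid $k$-linear tt-category on a pointed object maps to $\cT$ by the functor classifying $f_1$. Pulling back the primes $\cB_N$, and using the pair $f,g^\vee$ in place of $f_1,f_2$, we see that Theorem~\ref{thm:local} also holds for this category with its universal fiber sequence.
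\end{remark}

\end{document}
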